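\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\cO{\mathcal O} \def\cM{\mathcal M} \def\cT{\mathcal T} \def\cL{\mathcal L}

\begin{document}

\title[Boundedness and blow-up in a cross-diffusive SIS model]{Boundedness and blow-up in a cross-diffusive SIS epidemic model with power-like nonlinear incidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem for the SIS epidemic model
$$
\begin{cases}
S_t=d_S\Delta S+\chi\nabla\cdot(S\nabla I)-\beta S^qI^p+\gamma I,& x\in\Omega,\ t>0,\\
I_t=d_I\Delta I+\beta S^qI^p-(\gamma+\mu)I,& x\in\Omega,\ t>0,
\end{cases}
$$
in a bounded smooth domain $\Omega\subset\mathbb R^n$, where $\beta$ and $\gamma$ are positive constants or, more generally, H\"older continuous functions. For small $|\chi|$, classical solutions are shown to be global and bounded for all $p,q>0$ and all $n$. For arbitrary $\chi$ and $n\ge2$, the same holds if $q<2/n$ and $p+q\le 1+2/n$. The exponent $2/n$ is optimal in this class of coefficients: for $2/n<p<2$, $q$ slightly above $2/n$ and any $\chi>0$, we construct solutions that blow up in finite time, with a H\"older continuous $\beta$ uniformly close to any given positive constant. The construction also gives blow-up for the mass action incidence $\beta SI$ in every dimension $n\ge3$.
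\end{abstract}

\maketitle

\section{Introduction}

The incidence of an epidemic model specifies how contacts between susceptible and infected individuals produce new infections. The mass action law $\beta SI$ is the oldest choice, and the power law $\beta S^qI^p$ is a common way of relaxing it. If susceptible individuals also avoid places with many infected ones, one arrives at the initial-boundary value problem of Li and Xiang \cite{LX}:
\be\label{SIS}
\begin{cases}
S_t=d_S\Delta S+\chi\nabla\cdot(S\nabla I)-\beta S^qI^p+\gamma I,& x\in\Omega,\ t>0,\\
I_t=d_I\Delta I+\beta S^qI^p-(\gamma+\mu)I,& x\in\Omega,\ t>0,\\
\partial_\nu S=\partial_\nu I=0,& x\in\partial\Omega,\ t>0,\\
S(x,0)=S_0(x),\quad I(x,0)=I_0(x),& x\in\Omega.
\end{cases}
\ee
The habitat $\Omega\subset\mathbb R^n$ is bounded and smooth, and $d_S,d_I,p,q>0$ and $\mu\ge0$ are constants. The sensitivity $\chi$ is positive when the taxis is repulsive. The transmission rate $\beta$ and the recovery rate $\gamma$ are positive constants or, as suggested in the introduction of \cite{LX}, H\"older continuous functions of $(x,t)$ lying between two positive constants. The data are nonnegative and satisfy
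\be\label{data}
\begin{gathered}
S_0\in C^0(\overline\Omega),\qquad 0\not\equiv I_0\in W^{1,r_0}(\Omega)\ \text{ for some }\max\{2,n\}<r_0<\infty,\\
\inf S_0>0\ \text{ if }q<1,\qquad \inf I_0>0\ \text{ if }p<1 .
\end{gathered}
\ee

For $\chi=0$, Peng and Wu \cite{PW} proved boundedness for all $p,q>0$. With the standard incidence $\beta SI/(S+I)$, boundedness holds for every $\chi>0$ \cite{LPX}. For \eqref{SIS} itself, Li and Xiang \cite[Theorems 3.3, 3.4 and 3.9]{LX} obtained global bounded solutions for small $|\chi|$ if
\be\label{old1}
np+(n-2)^+q<n+\min\{n,2\},
\ee
and for arbitrary $\chi$ if one of the following holds:
\be\label{old2}
\begin{cases}
q<\frac1{n+1},\quad p+(n+1)q<1+\min\{1,\frac2n\},& n\ge1,\\
10q+4p<15,\quad p+q<3,& n=1,\\
3q+p<3,\quad p+q<2,& n=2.
\end{cases}
\ee
The mass action case was studied further by Tao and Winkler \cite{TW}, and a variant with logarithmic sensitivity by Lou, Salako, Tao and Zhou \cite{LSTZ}. As far as we know, classical solvability of the mass action model for all $\chi>0$ and all data has been established only for $n=1$. The natural question is whether a repulsive taxis can destroy the boundedness found in \cite{PW} at all, and if so, for which exponents. We prove the following.

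\begin{itemize}
\item[(R1)] \textbf{For small $|\chi|$, solutions are global and bounded for all $p,q>0$ and all $n\ge1$}, so \eqref{old1} is not needed (Theorem \ref{thm-small}).
\item[(R2)] \textbf{For arbitrary $\chi$, solutions are global and bounded if}
\be\label{new}
q<\frac2n,\quad q\le1,\quad p+q\le1+\frac2n,\qquad\text{or}\qquad n=1,\quad q>1,\quad p+2q<4
\ee
(Theorem \ref{thm-large}). This range strictly contains \eqref{old2} in every dimension. For $p=1$ and $n\ge3$, for instance, it replaces $q<\frac2{n(n+1)}$ by $q<\frac2n$.
\item[(R3)] Let $n\ge2$, put $a=\frac{nq-2}{2+(n-2)q}$, and assume
\be\label{H}
\frac2n<q\le p<2,\qquad a(p+q-1)<1,\qquad a(1-a)(p-q)<q(2-p).
\ee
\textbf{Then, for $\mu=0$ and every $\chi>0$, finite-time blow-up occurs for suitable smooth data and a H\"older continuous $\beta$ uniformly close to any given positive constant} (Theorem \ref{thm-blow}).
\end{itemize}

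Condition \eqref{H} holds for $p=q=1$ and every $n\ge3$. Thus the mass action model can blow up in three dimensions, and the smallness of $\chi$ in (R1) cannot be dropped. It also holds for each $p\in(2/n,2)$ when $q>2/n$ is close to $2/n$. Hence, for $n\ge3$ and $2/n<p\le1$, the bound $q<2/n$ in (R2) is optimal. For $n=3$ the whole triangle $2/3<q\le p\le1$ satisfies \eqref{H}. For $n=2$ and $p=q$, we obtain boundedness for $q<1$ and blow-up for $1<q<3/2$.

The first two results cover constant coefficients, whereas (R3) uses the freedom in $\beta$: we do not prove blow-up for constant $\beta$. We also leave undecided the planar mass action model with large $\chi$, and the other exponents outside \eqref{new} and \eqref{H}.

The proof of (R1) inserts the duality estimate of \cite{HMP,PW}, in the form of maximal regularity, into a continuity argument as in \cite{LX}. The exponent $2/n$ is familiar from attractive chemotaxis with nonlinear production \cite{LT,Win18}. In (R3) it arises for a different reason. A spherical infection front travels inwards and pushes the susceptibles ahead of it. They feed the front, so it accelerates, and it outruns diffusion when $q>2/n$. Collapsing rings are known for the attractive Keller--Segel system \cite{HMV,CGMN}, and the passage of our outer profile through a sonic point resembles Guderley's converging shock \cite{Gud}. When $p=q$, the front loses mass at a logarithmic rate, which we follow by an iteration of Neishtadt type \cite{Nei}. Reading off a coefficient from a constructed singular solution is an idea used, for instance, by Pierre and Schmitt \cite{PS}. The difficulty here is that only one coefficient is free, and it must stay H\"older continuous at the singularity.

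Section 2 contains preliminaries, Section 3 proves (R1) and (R2), and Section 4 proves (R3). We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. The letter $C$ stands for positive constants that do not depend on time, and $g\asymp h$ means $h/C\le g\le Ch$.

\section{Preliminaries and local well-posedness}

Let $\cT_d(t)=e^{t(d\Delta-1)}$, with Neumann boundary conditions. We need the usual smoothing estimates \cite{Win10}, \cite[Lemma 2.2]{LX} and maximal regularity \cite{HP}.

\begin{lemma}\label{semi}
Let $1\le s\le r\le\infty$ and $\kappa=\frac n2(\frac1s-\frac1r)$. Then
$$
\|\cT_d(t)g\|_r\le C(1+t^{-\kappa})e^{-t}\|g\|_s,\qquad
\|\nabla\cT_d(t)g\|_r\le C(1+t^{-\frac12-\kappa})e^{-t}\|g\|_s .
$$
The second bound also holds for $\cT_d(t)\nabla\cdot g$ if $s>1$ and $g\cdot\nu=0$. For $2\le r<\infty$, $\|\nabla\cT_d(t)g\|_r\le C\|\nabla g\|_r$. Finally, for $\omega>0$ and $1<m<\infty$, the map
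$g\mapsto\Delta\int_0^te^{(t-t')(d\Delta-\omega)}g(t')\,dt'$
is bounded on $L^m(\Omega\times(0,\infty))$.
\end{lemma}

The next statement is \cite[Lemma 2.3]{LX}. It rests on a contraction argument and Schauder theory, which apply equally to H\"older continuous $\beta$ and $\gamma$.

\begin{lemma}\label{local}
Under \eqref{data}, problem \eqref{SIS} has a unique maximal classical solution on $[0,T_m)$. It is positive for $t>0$, and $(S,I)\in C([0,T_m);C^0(\overline\Omega)\times W^{1,r_0}(\Omega))$. If $T_m<\infty$, then $\|S\|_\infty+\|I\|_{W^{1,r_0}}$ is unbounded on $(0,T_m)$.
\end{lemma}

Put $f=\beta S^qI^p$. Integrating the sum of the equations, and then the second one, gives
\be\label{mass}
\|S+I\|_1\le\|S_0+I_0\|_1,\qquad \int_{t_0}^{t_1}\|f\|_1\,dt\le C\quad\text{if }t_1-t_0\le1 .
\ee
We shall also use the formula
\be\label{duh}
I(t)=\cT_{d_I}(t)I_0+\int_0^t\cT_{d_I}(t-t')\big(f+(1-\gamma-\mu)I\big)\,dt'.
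\ee
For $T<T_m$, define
$$
A=1+\sup_{t\le T}\|S(t)\|_\infty,\qquad
[g]_s=\sup_{t\le T}\Big(\int_0^te^{-(t-t')}\|g(t')\|_s^s\,dt'\Big)^{1/s}.
$$

\begin{lemma}\label{Sbound}
Let $n<r<\infty$, $\kappa>\frac{nr}{r-n}$ and $s>1+\frac n2$. With $C$ independent of $\chi$ and $T$,
$$
A\le C\Big(1+\big(|\chi|\sup_{t\le T}\|\nabla I\|_r\big)^\kappa+[I]_s\Big).
$$
\end{lemma}

\begin{proof}
We have
$$
0\le S(t)\le\cT_{d_S}(t)S_0+\int_0^t\cT_{d_S}(t-t')\big(\chi\nabla\cdot(S\nabla I)+S+\gamma I\big)\,dt'.
$$
By \eqref{mass}, $\|S\|_\kappa\le CA^{1-1/\kappa}$. Estimate $S\nabla I$ in $L^\rho$, where $\frac1\rho=\frac1r+\frac1\kappa<\frac1n$. Lemma \ref{semi} and H\"older's inequality in time give
$$
A\le C+C\big(1+|\chi|\sup\|\nabla I\|_r\big)A^{1-1/\kappa}+C[I]_s .
$$
Young's inequality finishes the proof.
\end{proof}

\section{A priori estimates and global well-posedness}

A solution is called \emph{global and bounded} if $T_m=\infty$ and
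$\sup_{t>0}\big(\|S\|_\infty+\|I\|_{W^{1,r_0}}\big)<\infty$.

\subsection{Boundedness for small $\chi$}

\begin{lemma}\label{loop}
Let $p,q>0$. There is $C_*$, independent of $\chi$ and $T$, such that
$$
|\chi|\sup_{t\le T}\|\nabla I\|_{r_0}\le1\quad\Longrightarrow\quad A+\sup_{t\le T}\|I\|_{W^{1,r_0}}\le C_* .
$$
\end{lemma}

\begin{proof}
Fix $m>s>1+\frac n2$ with $m\ge r_0\max\{1,p\}$. The sum $z=S+I$ satisfies
$$
z_t-d_I\Delta z+z\le(d_S-d_I)\Delta S+\chi\nabla\cdot(S\nabla I)+z .
$$
We apply the variation-of-constants formula and estimate $e^{t/m}z$ in $L^m(\Omega\times(0,t))$. By maximal regularity with $\omega=1-\frac1m$, the first term on the right contributes at most $CA$ to $[z]_m$. The second contributes at most $CA$, because $r_0>n$ and $\|\chi S\nabla I\|_{r_0}\le A$. For the third we use the $L^s$--$L^m$ estimate, whose kernel is integrable in time, together with
$$
\|z\|_s\le\epsilon\|z\|_m+C_\epsilon ,
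$$
which follows from \eqref{mass}. For small $\epsilon$ this yields $[z]_m\le C(1+A)$.

On the other hand, Lemma \ref{Sbound} and the same interpolation give $A\le\epsilon[z]_m+C_\epsilon$ for every $\epsilon>0$. Hence $A+[z]_m\le C$, and so $[f]_{r_0}+[I]_{r_0}\le C$. Since $r_0>2$, formula \eqref{duh} and H\"older's inequality in time bound $\|\nabla I\|_{r_0}$. With \eqref{mass}, this bounds $\|I\|_{W^{1,r_0}}$.
\end{proof}

\begin{theorem}\label{thm-small}
Let $n\ge1$ and $p,q>0$. For all data satisfying \eqref{data} there is $\chi_0>0$ such that the solution of \eqref{SIS} is global and bounded whenever $|\chi|\le\chi_0$.
\end{theorem}

\begin{proof}
We may assume $C_*\ge\|\nabla I_0\|_{r_0}$, and we take $\chi_0=1/(2C_*)$. The continuous function $|\chi|\|\nabla I(t)\|_{r_0}$ starts at a value at most $\frac12$. By Lemma \ref{loop}, it stays at most $\frac12$ as long as it has not exceeded $1$. So the conclusion of Lemma \ref{loop} holds for all $T<T_m$, and Lemma \ref{local} applies.
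\end{proof}

\subsection{Boundedness for arbitrary $\chi$}

The space-time bound in \eqref{mass} allows us to include the critical line $p+q=1+\frac2n$.

\begin{lemma}\label{Ibound}
If $q<\frac2n$, $q\le1$ and $p+q\le1+\frac2n$, then $\sup_{t<T_m}\|I\|_\infty<\infty$.
\end{lemma}

\begin{proof}
Put $p_*=1+\frac2n-q>1$, $\theta=1-1/p_*$, $B=1+\|I\|_\infty$ and $g=1+\|f\|_1$. By \eqref{mass}, $\|f\|_{1/q}\le CB^{p_*}$. Interpolation with $\frac1s=\theta+(1-\theta)q$ gives
$$
\|f\|_s\le Cg^\theta B,\qquad \frac n{2s}=1-\theta .
$$
Let $h=\frac14\min\{1,T_m\}$, $t_1\in[2h,T_m)$, $t_0=t_1-2h$ and $y=(t-t_0)^nB$. The function $(t-t_0)^nI$ vanishes at $t_0$ and is a subsolution of the heat equation with source $n(t-t_0)^{n-1}I+(t-t_0)^nf$. The first part of this source has $L^n$ norm at most $Cy^{1-1/n}$. This is a constant if $n=1$, while $\theta<\frac12$ if $n\ge2$. In either case Lemma \ref{semi} gives
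\be\label{volt}
y(t)\le C+C\int_{t_0}^t(t-t')^{\theta-1}g^\theta y\,dt',\qquad t_0<t\le t_1 .
\ee
Let $p_*<m<\infty$. By the Hardy--Littlewood--Sobolev and H\"older inequalities, the part of the integral coming from a subinterval $J$ has $L^m$ norm at most $C_m\|g\|_{L^1(J)}^\theta\|y\|_{L^m(J)}$. By \eqref{mass}, we can divide $(t_0,t_1)$ into a bounded number of intervals on each of which $CC_m\|g\|_{L^1(J)}^\theta\le\frac12$. Using \eqref{volt} on these intervals one after another, we find $\|y\|_{L^m(t_0,t_1)}\le C$, uniformly in $t_1$. Thus $\int_{t_1-h}^{t_1}B^m\le C$. Finally,
$$
B(t_1)\le C+C\int_{t_1-h}^{t_1}(t_1-t')^{-nq/2}B^{p_*}\,dt'\le C
$$
if $m$ is large, since $nq<2$.
\end{proof}

\begin{theorem}\label{thm-large}
Assume \eqref{new}. Then, for every $\chi\in\mathbb R$ and all data satisfying \eqref{data}, the solution of \eqref{SIS} is global and bounded.
\end{theorem}

\begin{proof}
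It suffices to bound $S$ and $I$ in $L^\infty$, since \eqref{duh} then bounds $\|\nabla I\|_{r_0}$.

In the first case of \eqref{new}, Lemma \ref{Ibound} bounds $\|I\|_\infty$ and hence $\|f\|_{1/q}$. As $q<\frac2n$, there is $r\in(n,r_0]$ with $\frac1r>q-\frac1n$. Then \eqref{duh} bounds $\|\nabla I\|_r$, and Lemma \ref{Sbound} bounds $S$.

In the second case we shift the initial time, so that $I_0\in C^1(\overline\Omega)$. Put $B=1+\sup_{t\le T}\|I\|_\infty$ and $F=A^{q-1}B^p$, so that $\|f\|_1\le CF$. The variation-of-constants formula on $((t-h)^+,t)$ gives $B\le C(h^{-1/2}+h^{1/2}F)$ for $0<h\le1$. Choosing $h=1/F$, we get $B^2\le CF$, and therefore
$$
F\le CA^{\frac{2(q-1)}{2-p}},\qquad\text{where}\quad \frac{2(q-1)}{2-p}<1 .
$$
By \eqref{duh}, $\|I_x\|_r\le C_rF$ for every $r<\infty$. Lemma \ref{Sbound} now gives $A\le C_\kappa F^\kappa$ for every $\kappa>1$. Taking $\kappa$ close to $1$ bounds $A$, and then $B$, independently of $T$.
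\end{proof}

\section{Finite-time blow-up}

In this section \eqref{H} holds, $\mu=0$, $\chi>0$ and $\gamma$ is constant. Note that $0<a<1$, and set $k=p/q\ge1$. Multiplying $S$ and $I$ by $\chi$ and rescaling $(x,t)$ parabolically, we may assume that $\chi=1$ and that the constant to be approximated by $\beta$ is $1$. We place the singularity at $(x,t)=(0,0)$, work with $t\le0$, and write $r=|x|$.

A radial pair $(S,I)$ is described by $I$ and a mass function $m$, with $S=r^{1-n}m_r-I$. Put $d=d_I-d_S$ and
\be\label{Ebeta}
E=r^{1-n}m_t-d_S(r^{1-n}m_r)_r-(S+d)I_r,\qquad
\beta=\frac{I_t-d_I\Delta I+\gamma I}{S^qI^p}.
\ee
If $E=0$, then $(S,I)$ solves both differential equations in \eqref{SIS} with this $\beta$. We shall achieve $E=0$ exactly, with $\beta-1$ bounded by a power of $r$.

\subsection{The inner and outer profiles}

Fix $q'$ with $(q-1)^+<q'<\min\{q,1\}$, and fix $0<\theta<\min\{q'/d_S,1/d_I\}$. Near the front, the solution will be close to the following travelling wave.

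\begin{lemma}\label{wave}
There are $W_0>0$ and a smooth $W\ge W_0$ on $\mathbb R$ such that, with $U=e^{(y-W)/d_S}$,
\be\label{TWeq}
d_SU'=U(1-W'),\qquad W'-d_IW''=U^qW^p .
\ee
For every $j\ge0$, we have $(W-W_0)^{(j)}=O(e^{\theta y})$ as $y\to-\infty$, and the $j$-th derivatives of $W/y-1$ and $y^kU-1$ are $O(y^{-j-1/2})$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Put $\kappa=q/d_S$, $W_0=1+p/\kappa$ and $g(W)=W-(p/\kappa)\ln W$, which is increasing on $[W_0,\infty)$. We must solve
$$
W'-d_IW''=e^h,\qquad h:=\kappa(y-g(W)).
$$
For large $L$, the function $g^{-1}(\max\{g(W_0),y-L\})$ is a subsolution. For still larger $L'$, the function $W_0+L'e^{\theta y}$ is a supersolution above it. Solving on bounded intervals and passing to the limit gives a solution between the two. In particular $h\le\kappa L$. Since $\theta<1/d_I$,
$$
W'(y)=d_I^{-1}\int_y^\infty e^{(y-y')/d_I}e^{h(y')}\,dy' .
$$
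So $W'$ is bounded, and the estimates at $-\infty$ follow by differentiating the equation.

Next, $h'=\kappa-(\kappa-p/W)W'$ is bounded, and
\be\label{heq}
-d_Ih''+h'+\kappa(e^h-1)=\frac{pe^h}W+\frac{d_Ip\,W'^2}{W^2}=O(1/y)\qquad(y\to\infty).
\ee
If $h\le-1$ and $h'\le0$ at some large $y$, then \eqref{heq} forces $h'\to-\infty$, which is impossible. So $h$ is bounded near $+\infty$, and $\kappa(e^h-1)/h$ has a positive lower bound there. Comparison with $\pm(C/y+\epsilon y)$ and $\epsilon\to0$ give $h=O(1/y)$. Now substitute $W'=(\kappa-h')/(\kappa-p/W)$ in \eqref{heq} and differentiate. Inductively, $h^{(j)}$ is a bounded solution of an equation
$$
-d_Iu''+(1+o(1))u'+(\kappa+o(1))u=O(y^{-j-1}),
$$
so $h^{(j)}=O(y^{-j-1})$ by the same comparison. The estimates at $+\infty$ follow from $g(W)=y-h/\kappa$ and $U=e^{h/q}W^{-k}$.
\end{proof}

Let $\cM(y)=\int_{-\infty}^yU$. For some constant $M_0$, as $y\to\infty$,
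\be\label{Mas}
\cM(y)=M_0+O(y^{\frac12-k})+\begin{cases}\ln y,&k=1,\\ y^{1-k}/(1-k),&k>1,\end{cases}
\ee
and this expansion may be differentiated. Behind the front, diffusion will be negligible, and the profile there is given by the next lemma.

\begin{lemma}\label{profile}
There is a real-analytic $w_*$ on $(0,1]$ with $w_*>0$, $w_*'>0$ and $(\zeta\partial_\zeta)^j(w_*/\zeta-1)=O(\zeta^{1/2})$ for all $j\ge0$, such that
$$
\varrho=(w_*'/w_*^p)^{1/q},\qquad Y=(1-\zeta)w_*'-aw_*,\qquad X=(1-\zeta)Y
$$
satisfy
\be\label{ss}
\big(\varrho(1-X)\big)'=a(k-1)\varrho Y .
\ee
\end{lemma}

\begin{proof}
Let a dot denote the derivative in $s=-\ln(1-\zeta)$. Put $A=(1-\zeta)w_*$ and $B=(1-\zeta)^2w_*'$. Then $X=B-aA$ and $q\dot\varrho/\varrho=\dot B/B+2-pB/A$, so \eqref{ss} becomes
\be\label{plane}
\dot A=B-A,\qquad D\dot B=BG,
\ee
where
$$
D=(q+1)B-aA-1,\qquad G=(1-X)\Big(2-\frac{pB}A\Big)-a(p-q)X+qa(B-A).
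$$

\emph{The sonic point.} The line $D=0$ meets the diagonal $B=A$ at $A_1=1/(q+1-a)$, and lies above it for $A<A_1$. On this line $1-X=qB$, so $G$ equals $-pqB^2/A$ plus an affine function. It is therefore concave in $A$ and tends to $-\infty$ as $A\to0$. Moreover,
$$
G(A_1,A_1)=A_1\big(q(2-p)-a(1-a)(p-q)\big)>0
$$
by \eqref{H}. Hence $G$ has exactly one zero $P_*=(A_*,B_*)$ on this segment, and $dG/dA>0$ there along the line.

The analytic vector field $(D(B-A),BG)$ has Jacobian determinant $-(q+1)(B-A)B\,dG/dA<0$ at $P_*$. So $P_*$ is a saddle, with eigenvalues $\omega_-<0<\omega_+$. Since $D_B\ne0$, its stable manifold is locally an analytic graph over $A$. Parametrizing this graph by $\dot A=B-A>0$, we get an analytic solution of \eqref{plane} through $P_*$, with $\dot D=\omega_-<0$ at $P_*$.

\emph{Backward continuation.} For $A<A_*$ and $D>0$, the difference $B-A$ has a positive lower bound, $B\ge1/(q+1)$, and
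\be\label{back}
A\frac{dB}{dA}=\frac{B^2}{D(B-A)}\big(p(B-1)+O(A)\big).
\ee
As $A$ decreases, the solution cannot reach $D=0$, because $G<0$ there. The fraction in \eqref{back} is at least $1/(q+1)$. Hence $B$ stays bounded and tends to $1$ as $A\to0$. Then \eqref{back} reads $A\,dB/dA=(k+o(1))(B-1)+O(A)$, which gives $B-1=O(A^{1/2})$. The right side of \eqref{back} is analytic near $(A,B)=(0,1)$ and vanishes there, so $(A\partial_A)^j(B-1)=O(A^{1/2})$ for all $j$. The value $A=0$ is reached at a finite $s$, which we normalize to be $0$. This gives the stated behaviour at $\zeta=0$.

\emph{Forward continuation.} On the diagonal, $G$ is affine, equals $2-p>0$ at $A=0$, and is positive at $A_1$. Thus $G>0$ on the diagonal for $A\le A_1$, and also on the line $D=0$ for $A_*<A\le A_1$. In $\{D<0\}$ the orbits are those of $(|D|(B-A),-BG)$, and this field points vertically downwards on both segments. While $B>A$, the coordinate $A$ increases and no equilibrium is available. So the orbit crosses the diagonal at some $A<A_1$ and then stays in $\{0<B<A\}$. There $A$ decreases, and the orbit tends to the origin.

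With $\rho=B/A\in(0,1)$, the system takes the form
$$
\dot A=-A(1-\rho),\qquad \dot\rho=\rho\big(-1+(p-1)\rho+AH(A,\rho)\big),
$$
where $H$ is analytic. Since $p<2$, both $\rho$ and $A$ decay exponentially. Consequently $w_*=Ae^s$ and $\tilde\rho=\rho e^s$ have positive limits. They satisfy
$$
w_*'=w_*\tilde\rho,\qquad \tilde\rho'=\tilde\rho\big((p-1)\tilde\rho+w_*H((1-\zeta)w_*,(1-\zeta)\tilde\rho)\big),
$$
which is regular at $\zeta=1$.
\end{proof}

\subsection{The collapsing front}

Let $\alpha(\sigma)$ be defined for large $\sigma$, uniformly close to $a$, with all derivatives bounded. Define
$$
V=e^\sigma,\quad \tau=\exp\Big(-\int^\sigma\frac{d\sigma'}{\alpha}\Big),\quad c=\Big(\frac V\tau\Big)^{1/2},\quad r=\int_\sigma^\infty\frac{c\tau}\alpha\,d\sigma',\quad b=\frac{c\tau}r .
$$
Through the formula for $r$, these become functions of the radius. They describe a front that passes the radius $r$ at time $-\tau$ with speed $c=dr/d\tau$. We have $b\asymp1$, $\tau\le C/V$, and $V^{-C}\le r\le V^{-1/C}$ for large $\sigma$. Put also
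$$
\lambda=c^{2/q},\qquad \Lambda=\frac{r^{n-1}\lambda}c,\qquad
\Gamma=\frac{\alpha\Lambda_\sigma}\Lambda=\Big(\frac1q-\frac12\Big)(1+\alpha)-(n-1)b .
$$
If $\alpha\equiv a$, then $b=(1-a)/2$ and $\Gamma=0$; this is how $a$ was chosen. Below, $\delta$ is a positive number that may decrease finitely many times. Since $a(p+q-1)<1$ and $\alpha$ is close to $a$,
\be\label{small}
V^{1+k}/\lambda=(V^{p+q-1}\tau)^{1/q}\le CV^{-\delta}.
\ee

We use the coordinates $y=c^2(t+\tau)$ and $\zeta=y/V=1+t/\tau$, so that $t=0$ corresponds to $\zeta=1$. In the variables $(\sigma,y)$ and $(\sigma,\zeta)$, respectively,
\be\label{deriv}
\begin{aligned}
\partial_t&=c^2\partial_y,& \partial_r&=c\big(\partial_y-V^{-1}(\alpha\partial_\sigma+(1+\alpha)y\partial_y)\big),\\
\partial_t&=c^2V^{-1}\partial_\zeta,& \partial_r&=cV^{-1}\big((1-\zeta)\partial_\zeta-\alpha\partial_\sigma\big).
\end{aligned}
\ee
Also $1/r=bc/V$.

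Let $\ell(y)\ge1$ be smooth, with $\ell=1$ for $y\le1$ and $\ell=y$ for $y\ge2$. On a part of the region $-2\sigma^2\le y\le V$, with $\sigma$ large, we write $g=\cO(\omega)$ if
$$
|\partial_\sigma^i(\ell\partial_y)^jg|\le C_{ij}\,\sigma^{C_{ij}}\,\omega\qquad\text{for all }i,j\ge0 .
$$
For $y\ge2$, one may equally use $\partial_\sigma$ and $\zeta\partial_\zeta$ in the variables $(\sigma,\zeta)$. By \eqref{deriv}, $\partial_t$ and $\partial_r$ multiply the weight $\omega$ by $c^2/\ell$ and $c/\ell$, respectively. We call $g$ \emph{flat} if $g=\cO(V^{-j})$ for every $j$. We fix a smooth monotone cutoff $\vartheta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\begin{lemma}\label{outer}
One can choose $\alpha$, as close to $a$ as desired, and functions $I^o$, $m^o$ on $V^{1/2}\le y\le V$ with the following properties, where $S^o=r^{1-n}m^o_r$.
\begin{enumerate}
\item[(i)] $I^o=\cO(y)$, $I^o\asymp y$, $S^o=\cO(\lambda y^{-k})$ and $S^o\asymp\lambda y^{-k}$. For $\zeta\ge\frac12$, all derivatives of $I^o/V$ in $(\sigma,\zeta)$ are bounded.
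\item[(ii)] $I^o_t=(S^o)^q(I^o)^p(1+\cO(V^{-\delta}))$ and $r^{1-n}m^o_t-S^oI^o_r=\cO(V^{-\delta}cS^o)$.
\item[(iii)] For $y\le2V^{1/2}$, $I^o=W+\cO(V^{-\delta}y)$ and $m^o=\Lambda\big(\cM+\cO(V^{-\delta}y^{1-k})\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Case $k>1$.} Take $\alpha\equiv a$, so that $\Lambda$ is constant, and set
$$
I^o=Vw_*,\qquad m^o=\Lambda(M_0+V^{1-k}M),\qquad M=\frac{\varrho(1-X)}{a(k-1)} .
$$
By \eqref{ss}, $M'=\varrho Y$. By \eqref{deriv}, $I^o_r=cY$ and $S^o=\lambda V^{-k}\varrho$. So (i) holds, and (ii) holds without error terms. Since $M'=\zeta^{-k}(1+O(\zeta^{1/2}))$, we have $M=\zeta^{1-k}(1+O(\zeta^\delta))/(1-k)$. Together with \eqref{Mas} and Lemma \ref{wave}, this gives (iii).

\textbf{Case $k=1$.} Now the logarithm in \eqref{Mas} forces a slow modulation of the profile.

\emph{Step 1: the modulated equations.} We look for
$$
I^o=Vw(\sigma,\zeta),\qquad m^o=\Lambda\big(M_0+\sigma+\ln\zeta+\psi(\sigma,\zeta)\big),\qquad \Gamma=\eta(\sigma)/\sigma .
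$$
Put
$$
Y=(1-\zeta)w_\zeta-\alpha(w+w_\sigma),\qquad
J=-\eta\Big(1+\frac{M_0+\ln\zeta+\psi}\sigma\Big)-\alpha(1+\psi_\sigma).
$$
Then $I^o_r=cY$ and $S^o=\lambda V^{-1}\big((1-\zeta)(\zeta^{-1}+\psi_\zeta)+J\big)$. Consider the system
\be\label{mod}
\begin{gathered}
w_\zeta^{1/q}\big(1-(1-\zeta)Y\big)=Jw,\qquad
\psi=\int_0^\zeta\Big(\frac{w_\zeta^{1/q}Y}w-\frac1{\zeta'}\Big)d\zeta',\\
\alpha=1-2b+\frac{2\alpha b_\sigma}b,\qquad
\Big(\frac1q-\frac12\Big)(1+\alpha)-(n-1)b=\frac\eta\sigma .
\end{gathered}
\ee
The first line gives $S^o=\lambda V^{-1}w_\zeta^{1/q}/w$ and both identities in (ii), without errors. The third equation is the identity satisfied by $b=c\tau/r$; for the moment we treat $b$ as an independent unknown. We shall solve \eqref{mod} up to $O(V^{-\delta})$.

By \eqref{ss}, $J_*=\varrho(1-X)$ is constant, and it is positive because $1-X=qB$ at $P_*$. So $w_*$ solves
\be\label{first}
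(w')^{1/q}\big(1-(1-\zeta)^2w'+a(1-\zeta)w\big)=J_*w .
\ee
The derivative of the left side in $w'$ is $-q^{-1}(w')^{1/q-1}D$, which equals $-1$ at $\zeta=0$. Hence $w_*$ is analytic on $[0,1]$.

Let $\mathcal D$ be the union of the complex discs $|\zeta-\zeta'|<\epsilon\zeta'$ over $0<\zeta'\le1$; it is convex. Take $\epsilon$ so small that $w_*$ is holomorphic near $\overline{\mathcal D}$, that $w_*'$ and $w_*/\zeta$ have positive real parts there, and that the only zero of $D$ there is the point $\zeta_*$ corresponding to $P_*$. Let $\mathcal Y$ be the Banach space of holomorphic functions on $\mathcal D$ with norm $\sup|\zeta|^{-1/2}|g|$. Write
$$
w=w_*+\int_0^\zeta\phi,\qquad Z=(\phi,\psi,\eta,\alpha,b)\in\mathcal Y^2\times\mathbb C^3 .
$$
Then \eqref{mod} has the form $\mathcal F(Z,Z_\sigma,1/\sigma)=0$, with values in $\mathcal Y^2\times\mathbb C^2$. The map $\mathcal F$ is holomorphic near its zero $(Z_*,0,0)$, where $Z_*$ has $\phi=0$, $\eta=-J_*-a$, $\alpha=a$, $b=(1-a)/2$, and $\psi$ given by the second equation.

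\emph{Step 2: $\partial_Z\mathcal F(Z_*,0,0)$ is invertible.} The last two linearized equations determine the variations of $\alpha$ and $b$. The second determines that of $\psi$ from the others. It remains to solve, uniquely for each $g\in\mathcal Y$,
\be\label{lin}
\mathcal P\varphi+\hat\eta w_*=g,\qquad\varphi(0)=0,\quad\varphi'\in\mathcal Y,\quad\hat\eta\in\mathbb C .
\ee
Here $\mathcal P\varphi=-q^{-1}(w_*')^{1/q-1}D\varphi'+\varrho(B-1)\varphi$ is the linearization of \eqref{first}. Its only singular point in $\overline{\mathcal D}$ is $\zeta_*$, which is regular singular with exponent $qB_*(B_*-1)/(A_*\omega_-)$.

For $p=q$, the equations $D=G=0$ give $1-B=qB-aA$ and $qB^2/A=2B+a(B-A)$. In particular $qB_*>2A_*$. The trace of the Jacobian at $P_*$ is then
$$
\omega_++\omega_-=-a(B-A)+BG_B=-\frac{qB}A(qB-aA)=\frac{qB(B-1)}A<0 .
$$
So the exponent is $1+\omega_+/\omega_-\in(0,1)$, and is not an integer. Therefore $\mathcal P\varphi_1=g$ has exactly one holomorphic solution on $\mathcal D$, and $\varphi_1'$ is bounded.

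The substitution $w\mapsto\kappa w(1-\kappa(1-\zeta))$ preserves \eqref{first} if $J_*$ is replaced by $\kappa^{2/q-1}J_*$. Differentiating at $\kappa=1$, we see that $\varphi_0=w_*-(1-\zeta)w_*'$ satisfies
$$
\mathcal P\varphi_0=(2/q-1)J_*w_*,\qquad\varphi_0(0)=-1 .
$$
Since $(2/q-1)J_*\ne0$, the unique solution of \eqref{lin} is $\varphi=\varphi_1+\varphi_1(0)\varphi_0$ with $\hat\eta=-(2/q-1)J_*\varphi_1(0)$. The equation itself shows that $\varphi'=O(|\zeta|^{1/2})$.

\emph{Step 3: iteration.} By the implicit function theorem, \eqref{mod} is locally equivalent to $Z=\Phi(Z_\sigma,1/\sigma)$. Here $\Phi$ is holomorphic, respects complex conjugation, satisfies $\Phi(0,0)=Z_*$, and has some Lipschitz constant $L$. Put $Z_0=Z_*$ and $Z_{i+1}=\Phi(Z_i',1/\sigma)$. For large $K\ge2L$, Cauchy's estimate on discs of radius $K$ shows inductively that $Z_i$ is well defined and
$$
\|Z_i-Z_{i-1}\|\le(L/K)^i\qquad\text{on }\operatorname{Re}\sigma>iK .
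$$
For real $\sigma$, define
$$
Z=Z_*+\sum_{i\ge1}\vartheta\big(\sigma-(i+1)K\big)(Z_i-Z_{i-1}).
$$
Then $Z-Z_*=O(L/K)$, and all derivatives of $Z$ are bounded. For $2\le\sigma-(i+1)K\le K+2$, both $Z-Z_i$ and $Z_i-\Phi(Z_i',1/\sigma)$ are $O(2^{-i})$, together with all derivatives. Hence $\mathcal F(Z,Z_\sigma,1/\sigma)$ and its derivatives are $O(V^{-\delta})$.

Define the front using this $\alpha$. The function $u=r/(c\tau)$ is the bounded solution of $\alpha u_\sigma=\frac{1-\alpha}2u-1$. By the third equation of \eqref{mod}, the reciprocal of the component $b$ of $Z$ solves the same equation up to $\cO(V^{-\delta})$. So the two versions of $b$ differ by $\cO(V^{-\delta})$, and $\Gamma=\eta/\sigma+\cO(V^{-\delta})$. Cauchy's estimates in $\mathcal D$ control all powers of $\zeta\partial_\zeta$. We obtain
$$
S^o=\lambda V^{-1}\frac{w_\zeta^{1/q}}w\big(1+\cO(V^{-\delta})\big),
$$
and then (i) and (ii). Finally, (iii) follows from $w=\zeta(1+\cO(\zeta^{1/2}))$, $\psi=\cO(\zeta^{1/2})$ and \eqref{Mas}.
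\end{proof}

\subsection{Construction of an exact solution}

We use three times the following form of Borel summation. Let $\omega$ be a weight bounded by a power of $V$. Suppose that $L_0$ has a right inverse $R$ preserving each class $\cO(V^{-j}\omega)$, $j\ge0$, and that $L_1$ improves each of these classes by a factor $V^{-\delta}$. Then
\be\label{borel}
\text{for each }g=\cO(\omega)\text{ there is }h=\cO(\omega)\text{ with }(L_0+L_1)h-g\text{ flat.}
\ee
Indeed, take $h=\sum_j\vartheta(\sigma-\sigma_j)(-RL_1)^jRg$ with $\sigma_j\to\infty$ sufficiently fast.

\begin{lemma}\label{exact}
There are $r_1,t_1>0$ and radial functions $m$ and $I$, with $S$ and $I$ smooth on $\{r\le r_1,\ -t_1\le t\le0\}\setminus\{(0,0)\}$, such that $E=0$, $I>0$, $S>d_S$, and
\be\label{betaest}
|\beta-1|\le Cr^\delta,\qquad|\nabla\beta|+|\beta_t|\le Cr^{-C}.
\ee
Moreover, $\sup_rS$ and $\sup_rI$ tend to infinity as $t\nearrow0$.
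\end{lemma}

\begin{proof}
Put $N=W_0+4d_S$ and $\bar m=Nr^n/n$. Let $(\bar S,\bar I)(t)$ be the spatially constant solution with $\beta=1$, $\bar S+\bar I=N$ and $\bar I(0)=W_0$. For $y\le-2\sigma^2$, which includes a neighbourhood of $\{r=0,\ t<0\}$, we take $(m,I)=(\bar m,\bar I)$. For fixed $I$, the residual $E$ is affine in $m$:
\be\label{affine}
\begin{gathered}
r^{n-1}E=\cL(m-\bar m)-r^{n-1}(N-I+d)I_r,\\
\cL=\partial_t-d_S\Big(\partial_r^2-\frac{n-1}r\partial_r\Big)-I_r\partial_r .
\end{gathered}
\ee

\emph{Step 1: ahead of the front, $-2\sigma^2\le y\le1$.} Put
$$
z=\lambda U,\qquad S^0=\bar S+z,\qquad I^0=\bar I+W-W_0 .
$$
Here $U\asymp e^{y/d_S}$ and $\bar I-W_0=\cO(V^{-1})$. By \eqref{deriv},
$$
c^{-2}(\partial_t-d_I\Delta+\gamma)=\partial_y-d_I\partial_y^2+V^{-1}Q,
$$
where $Q$ is a differential operator in $(\sigma,y)$ with coefficients $\cO(1)$. So \eqref{TWeq} gives
$$
(\partial_t-d_I\Delta+\gamma)I^0=\bar S^q\bar I^p+z^qW^p+\cO(V^{-1}c^2e^{\theta y}).
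$$
Treating $z\le1$ and $z\ge1$ separately and using the choice of $q'$, we find
$$
\bar S^q\bar I^p+z^qW^p-(S^0)^q(I^0)^p=\cO\big(e^{\theta y}+z^{q'}+V^{-1}z^q\big)=\cO(V^{-\delta}c^2e^{\theta y}).
$$
The operator $\partial_y-d_I\partial_y^2$ has the right inverse
$$
g\mapsto d_I^{-1}\int_{-2\sigma^2}^y\int_{y'}^1e^{(y'-y'')/d_I}g(y'')\,dy''dy',
$$
which preserves $\cO(e^{\theta y})$. By \eqref{borel}, there is $I=I^0+\cO(V^{-\delta}e^{\theta y})$ such that $(\partial_t-d_I\Delta+\gamma)I-(S^0)^q(I^0)^p$ is flat.

With this $I$, put $m=\bar m+\Lambda\mathfrak m$. By \eqref{affine} and \eqref{TWeq}, the equation $E=0$ becomes
$$
(L_0+L_1)\mathfrak m=\cO(\lambda^{-1}e^{\theta y}),\qquad L_0=-d_SU\partial_yU^{-1}\partial_y,
$$
where the right side is known and $L_1$ has coefficients $\cO(V^{-\delta})$. We have $L_0\cM=0$. The right inverse
$$
g\mapsto d_S^{-1}\int_{-2\sigma^2}^yU(y')\int_{y'}^1\frac gU\,dy''dy'
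$$
of $L_0$ preserves both $\cO(U)$ and $\cO(e^{\theta y})$. By \eqref{borel}, we can make $E$ flat with
$$
\mathfrak m=\cM+\cO(V^{-\delta}U+\lambda^{-1}e^{\theta y}).
$$
Then $S=S^0+\cO(V^{-\delta}z+e^{\theta y})$. Since $\theta d_S<1$, we have $z^{\theta d_S}\le CS^0$, and so $e^{\theta y}\le CV^{-\delta}S^0$. Therefore
$$
S=S^0(1+\cO(V^{-\delta})),\qquad\beta=1+\cO(V^{-\delta}),\qquad I_r/S=\cO(V^{-\delta}c).
$$
Finally, multiply $I-\bar I$ and $\mathfrak m$ by $\vartheta(3+y/\sigma^2)$. This joins the pair smoothly to $(\bar m,\bar I)$. It changes all quantities only by flat terms, because $e^{-\theta\sigma^2}$ is flat.

\emph{Step 2: behind the front.} Take
$$
(m,I)=\begin{cases}(\bar m+\Lambda\cM,\ W),&1\le y\le V^{1/2},\\ (\bar m+m^o,\ I^o),&2V^{1/2}\le y\le V,\end{cases}
$$
and interpolate in the two gaps with $\vartheta(y+1)$ and $\vartheta(yV^{-1/2})$. We claim that, for $0\le y\le V$,
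\be\label{glued}
\begin{gathered}
S\asymp\lambda\ell^{-k},\quad I\asymp\ell,\quad S=\cO(\lambda\ell^{-k}),\quad I=\cO(\ell),\\
\beta=1+\cO(V^{-\delta}),\qquad E=\cO(V^{-\delta}cS).
\end{gathered}
\ee
Note first that $\ell\le CV^{-\delta}\lambda\ell^{-k}$ by \eqref{small}, so $N$, $d$ and $I$ are negligible compared with $S$. For the first pair, \eqref{deriv} gives
$$
r^{1-n}(\Lambda\cM)_r=\lambda\big(U-V^{-1}(\Gamma\cM+(1+\alpha)yU)\big)=\lambda U(1+\cO(\ell/V)).
$$
Here we used that $\Gamma=0$ if $k>1$, and that $\cM=\cO(\ell U)$ if $k=1$. Also $r^{1-n}m_t=c\lambda U$ and $S^qI^p\asymp c^2$. So \eqref{glued} follows from \eqref{TWeq} for $y\le2V^{1/2}$. For the second pair it follows from Lemma \ref{outer}(i) and (ii), since the diffusion terms have relative size $\cO(1/y)$ and $\gamma I=\cO(\tau c^2)$. In the gaps, by Step 1 and Lemma \ref{outer}(iii), the interpolation changes $m$ by $\cO(V^{-\delta}\Lambda\ell^{1-k})$ and $I$ by $\cO(V^{-\delta}\ell)$. Such changes preserve \eqref{glued}.

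On the whole region $y\ge-2\sigma^2$ we now have $S+d\asymp S$ and
\be\label{ratio}
I_r/S=\cO(V^{-\delta}c/\ell).
\ee

\emph{Step 3: correcting $I$.} Fix $\frac12<\zeta_0<\zeta_1<1$ with $(1-\zeta)|I^o_r|/c\le\frac14$ for $\zeta\ge\zeta_0$. If $m$ is kept fixed and $I$ is replaced by $I+h$, the new residual vanishes exactly when
\be\label{ode}
h_r=\frac{E+hI_r}{S+d-h}.
\ee
For each $t$, solve \eqref{ode} outwards up to $\zeta=\zeta_1$, with $h=0$ for $y\le-2\sigma^2$.

To estimate $h$, define $\tilde\sigma$ by $\tau(\tilde\sigma)=-t$ and put $\tilde y=e^{\tilde\sigma}\zeta$. For $\zeta\le\zeta_1$, the difference $\tilde\sigma-\sigma$ has bounded derivatives in $(\sigma,\zeta)$ and vanishes at $\zeta=0$. So the coordinates $(\tilde\sigma,\tilde y)$ define the same classes $\cO$, and $\partial_r$ is a multiple of $\partial_{\tilde y}$ with a factor comparable to $c$. As long as $|h|\le(S+d)/2$, \eqref{glued} and \eqref{ratio} give
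$$
|h_{\tilde y}|\le CV^{-\delta}(1+|h|/\ell),
$$
with a flat function in place of the term $1$ when $y\le0$. Since $\int d\tilde y/\ell\le C\sigma^2$, Gronwall's inequality gives $|h|\le CV^{-\delta}\ell$ after decreasing $\delta$, and the solution exists up to $\zeta_1$. Each $\tilde\sigma$-derivative of $h$ solves a linear equation with the same bounds, and the $\tilde y$-derivatives are read off from \eqref{ode}. Thus $h=\cO(V^{-\delta}\ell)$, and $h$ is flat for $y\le0$.

Add to $I$ the product of $h$ and a cutoff in $\zeta$ that equals $1$ for $\zeta\le\zeta_0$ and $0$ for $\zeta\ge\zeta_1$. The estimates of Steps 1 and 2 persist, and now $E=0$ for $\zeta\le\zeta_0$.

\emph{Step 4: correcting $m$ for $\zeta\ge\zeta_0$.} Put $Y=I_r/c$, which has bounded derivatives of all orders in this region. By \eqref{deriv},
$$
Vc^{-2}\cL=\big(1-(1-\zeta)Y\big)\partial_\zeta+\alpha Y\partial_\sigma+V^{-1}Q',
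$$
where $Q'$ has coefficients $\cO(1)$. The coefficient of $\partial_\zeta$ is at least $\frac12$. So $\sigma$ changes by a bounded amount along the characteristics of the transport part. Integration along them from $\zeta=\zeta_0$ gives a right inverse that preserves our classes and the support condition $\zeta\ge\zeta_0$. Moreover,
$$
Vc^{-2}r^{n-1}E=\cO(\Lambda V^{1-k-\delta}).
$$
By \eqref{affine} and \eqref{borel}, adding to $m$ a function $\cO(\Lambda V^{1-k-\delta})$ supported in $\zeta\ge\zeta_0$ makes $E$ flat. This changes $S$, and hence $\beta$, by a factor $1+\cO(V^{-\delta})$.

\emph{Step 5: removing the flat residual.} Solve \eqref{ode} once more, with $h=0$ for $\zeta\le\zeta_0$. For $\zeta\ge\zeta_0$, all $(r,t)$-derivatives of $S$ and $I$ are bounded by negative powers of $r$, and those of $E$ are $O(r^j)$ for every $j$. By \eqref{ratio}, $|I_r|/S\le Cr^{\delta-1}$, which is integrable at $r=0$. Gronwall's inequality, applied to \eqref{ode} and its $t$-derivatives, shows that $h$ exists for $r\le r_1$ if $r_1$ is small. It also shows that $h$ and all its derivatives are $O(r^j)$ for every $j$, uniformly up to $t=0$.

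After adding $h$ to $I$, we have $E=0$ everywhere. We have $\beta=1$ for $y\le-2\sigma^2$ and $\beta=1+\cO(V^{-\delta})$ elsewhere, which gives \eqref{betaest}. Finally, $S\asymp\lambda$ on $\{y=0\}$ and $I\asymp V$ on $\{\zeta=\frac12\}$, and both quantities tend to infinity as $t\nearrow0$.
\end{proof}

It remains to fit this local solution into $\Omega$.

\begin{theorem}\label{thm-blow}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded smooth domain and let $x_0\in\Omega$. Assume \eqref{H} and $\mu=0$, and let $d_S,d_I,\chi,\gamma,\beta_0$ and $\epsilon<\beta_0$ be positive constants. Then there are $T>0$, positive data $S_0,I_0\in C^\infty(\overline\Omega)$, and a H\"older continuous function $\beta$ on $\overline\Omega\times[0,\infty)$ such that:
\begin{enumerate}
\item[(i)] $|\beta-\beta_0|\le\epsilon$, and $\beta$ is smooth on $(\overline\Omega\times[0,T])\setminus\{(x_0,T)\}$;
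\item[(ii)] the solution of \eqref{SIS} has $T_m=T$, and $\|S(t)\|_\infty\to\infty$ and $\|I(t)\|_\infty\to\infty$ as $t\nearrow T$.
\end{enumerate}
In particular, this applies to $p=q=1$ in every dimension $n\ge3$.
\end{theorem}

\begin{proof}
Normalize as above, with $x_0=0$ and $\beta_0=1$, and take $(m,I)$ from Lemma \ref{exact}. Fix $r_2<r_1$ such that $B_{3r_2}(0)\subset\Omega$ and $|\beta-1|<\epsilon/2$ for $r\le r_2$. Extend the values of $S$, $I$ and $\beta$ at $t=0$ from $0<r\le r_2$ to smooth functions $S^\sharp>d_S$, $I^\sharp>0$ and $\beta^\sharp$ that are constant for $r\ge2r_2$, with $|\beta^\sharp-1|<\epsilon/2$. Extend $m(\cdot,0)$ to $m_0$ by $m_0'=r^{n-1}(S^\sharp+I^\sharp)$, and put
$$
I_1=d_I\Delta I^\sharp+\beta^\sharp(S^\sharp)^q(I^\sharp)^p-\gamma I^\sharp .
$$
By \eqref{Ebeta}, there are unique $m_1(r)$ and $m_2(r)$ such that the pair
$$
(m^\sharp,\ I^\sharp+tI_1),\qquad m^\sharp=m_0+tm_1+t^2m_2,
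$$
has residual $E=O(t^2)$. They vanish for $r\ge2r_2$, and for $r\le r_2$ they are Taylor coefficients of $m$.

Replace $m$ by $m+\vartheta(2r/r_2)(m^\sharp-m)$, which equals $m^\sharp$ for $r\ge r_2$. Keep $I$ for $r\le r_2/2$, and continue it up to $r=3r_2$ by solving $E=0$ as an ordinary differential equation in $r$. At $t=0$ the solution is $I^\sharp$, and $S^\sharp+d>0$. By smooth dependence on parameters, the solution exists for $-T\le t\le0$ if $T$ is small, and it equals $I^\sharp+tI_1+O(t^2)$ with all $r$-derivatives.

For $r\ge2r_2$, the sum $S+I$ is constant and $m_t=0$, so $I_r=0$. Thus $(S,I)$ extends to $\Omega$ as a function of $t$ alone outside $B_{2r_2}(0)$, and it satisfies the Neumann conditions. The coefficient $\beta$ given by \eqref{Ebeta} equals $\beta^\sharp$ at $t=0$. After decreasing $T$, the solution is positive and $|\beta-1|\le\epsilon$ everywhere.

Set $\beta(0,0)=1$. Then \eqref{betaest} implies that $\beta$ is H\"older continuous. Indeed, for two points at a small distance $\rho$, use the first bound if one of them has $r\le\rho^{1/(2C)}$, and the second bound otherwise. Finally, shift time by $T$ and put $\beta(x,t)=\beta(x,T)$ for $t\ge T$. By uniqueness, $(S,I)$ is the solution from Lemma \ref{local}, and (ii) follows from Lemma \ref{exact}.
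\end{proof}

\begin{remark}
If $p>q$, the front has radius comparable to $(T-t)^{(1-a)/2}$, which is much larger than the parabolic scale $(T-t)^{1/2}$. In this case $m(r,T)\to\Lambda\int_{\mathbb R}U>0$ as $r\to0$. Thus a positive part of the population is driven into the single point $x_0$, although the taxis is repulsive.
\end{remark}

\end{document}
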